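\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title{\bf Coloring the squares of graphs whose maximum average degrees are less than 6}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Charpentier asked for the largest chromatic number $f_k(\Delta)$ of the square of a graph with maximum degree $\Delta$ and maximum average degree less than $2k$. Kim and Park disproved his conjectured answer, and the coefficient of $\Delta$ has remained unknown for every $k\ge 2$.

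We determine this coefficient for $k=3$ by proving that
$\frac{14}{3}\Delta-38\le f_3(\Delta)\le \frac{14}{3}\Delta+O(\log\Delta)$.
We also show that the largest clique in the square of a $3$-degenerate graph has $\frac{14}{3}\Delta+O(1)$ vertices, which answers the case $k=3$ of a question of Cranston and Yu. In addition, we show that the coefficient is asymptotic to $2k$ as $k$ grows, twice the conjectured value. For $k=2$ we lower the upper bound on the coefficient from $3$ to $\frac83$; whether it equals $\frac52$ remains open.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and all colorings are proper. We write $\chi(G)$, $\omega(G)$ and $\Delta(G)$ for the chromatic number, the clique number and the maximum degree of $G$. The {\em square} $G^2$ is obtained from $G$ by joining all pairs of vertices with a common neighbor. The {\em maximum average degree} $\mad(G)$ is the largest value of $2|E(G')|/|V(G')|$ over nonempty subgraphs $G'$ of $G$. A graph is {\em $k$-degenerate} if each nonempty subgraph has a vertex of degree at most $k$. Such a graph has $\mad(G)<2k$.

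Bonamy, L\'ev\^eque and Pinlou \cite{BLP} showed that $\chi(G^2)-\Delta(G)$ is bounded when $\mad(G)$ is at most a constant below $4$, and is unbounded under the weaker condition $\mad(G)<4$. Beyond that threshold, the basic question is the following.

\begin{problem}[\cite{Charpentier}; see \cite{HKP,KL}]\label{prob}
For $k\ge 2$, determine
$f_k(\Delta)=\max\{\chi(G^2): \mad(G)<2k,\ \Delta(G)\le\Delta\}$.
\end{problem}

Charpentier \cite{Charpentier} conjectured that, for large $\Delta$, $f_2(\Delta)\le 2\Delta$ and $f_k(\Delta)\le k\Delta-k$ when $k\ge3$. Kim and Park \cite{KP} refuted both statements with examples giving $f_k(\Delta)\ge k\Delta+k$ for infinitely many $\Delta$. Hocquard, Kim and Pierron \cite{HKP} then obtained $f_2(\Delta)\ge\frac52\Delta$ for even $\Delta$, and asked whether this is optimal.

In the other direction, $f_k(\Delta)\le(2k-1)\Delta+O(1)$ \cite{Charpentier,HKP,KYY}. This bound comes from the degeneracy of $G^2$, which cannot give a smaller coefficient \cite{CY}. More is known about cliques when $k=2$. Cranston and Yu \cite{CY} proved that $\omega(G^2)\le\frac52\Delta(G)+532$ if $\mad(G)<4$, and Kim and Lian \cite{KL} removed the constant for $2$-degenerate graphs of large maximum degree. For general $k$, Cranston and Yu posed the following problem.

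\begin{problem}[\cite{CY}]\label{prob-clique}
Find the least $\alpha_k$ such that $\omega(G^2)\le\alpha_k\Delta(G)+O(1)$ for all $k$-degenerate graphs $G$.
\end{problem}

For $k=3$, the results above leave the coefficient of $\Delta$ in $f_3(\Delta)$ between $3$ and $5$. Our main theorem determines it. To our knowledge, this is the first case of Problem~\ref{prob} to be solved asymptotically.

\begin{theorem}\label{main}
Every graph $G$ with $\mad(G)\le 6$ and $\Delta(G)\le\Delta$, where $\Delta\ge2$, satisfies
\[\chi(G^2)\le \tfrac{14}{3}\Delta+O(\log\Delta).\]
For every $\Delta$, some $3$-degenerate graph $G$ with $\Delta(G)\le\Delta$ has $\omega(G^2)\ge\frac{14}{3}\Delta-38$.
\end{theorem}

For cliques, the proof gives a bounded error.

\begin{corollary}\label{cor}
If $\mad(G)\le6$, then $\omega(G^2)\le\frac{14}{3}\Delta(G)+O(1)$. Hence $\alpha_3=\frac{14}{3}$.
\end{corollary}

The method also improves the coefficient $2k-1$ for every other $k$.

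\begin{theorem}\label{other}
The following hold as $\Delta\to\infty$.
\begin{itemize}
\item[(i)] Let $k\ge4$, and let $p$ be the largest prime power with $p\le 2k-2$. Then
\[p\Delta-O(1)\le f_k(\Delta)\le\Big(2k-\frac32+\frac{3}{4k}+o(1)\Big)\Delta.\]
\item[(ii)] $f_2(\Delta)\le(\frac83+o(1))\Delta$.
\end{itemize}
\end{theorem}

By the prime number theorem, both coefficients in (i) are asymptotic to $2k$. They differ by at most $0.65$ whenever $k-1$ is a power of two. Part (ii) does not settle the question of \cite{HKP}: for $k=2$, a gap between $\frac52$ and $\frac83$ remains.

\begin{remark}
For $k=3$ the problem reduces to coloring a graph with maximum degree about $5\Delta$ and cliques as large as $\frac{14}{3}\Delta$. Even Reed's conjecture \cite{Reed} would give only $\frac{29}{6}\Delta$ colors here, and only $\frac{11}{4}\Delta$ for $k=2$. We use a list coloring lemma in the spirit of that conjecture, and show that each obstruction to applying it is attached to at most $14$ vertices of $G$. These obstructions are colored first, by a theorem of Haxell. The rest is then colored from the remaining lists, except for some vertices that are inserted last by recoloring.
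\end{remark}

Section~\ref{sec-con} contains the lower bounds. Section~\ref{sec-main} proves the upper bound of Theorem~\ref{main} and Corollary~\ref{cor}, and Section~\ref{sec-other} completes Theorem~\ref{other}. The list coloring lemma is proved in the Appendix.

\section{Construction}\label{sec-con}

The example of \cite{HKP} replaces each edge of $K_5$ by many vertices and connects the remaining pairs through vertices of degree two. We follow this plan with a triple system in place of $K_5$, using Latin squares as in \cite{KP}.

Let $\ell_i=\{i,i+1,i+3\}$, $i\in\mathbb Z_7$, be the lines of the Fano plane, and let $X=\mathbb Z_7\times\mathbb Z_2$. A {\em block over $\ell_i$} is a set $\{(x,\phi(x)):x\in\ell_i\}$, where $\phi:\ell_i\to\mathbb Z_2$ has sum zero. There are $28$ blocks, and each point of $X$ lies in six. Blocks over the same line always meet. Blocks over different lines are disjoint exactly when they differ above the common point of the lines. Hence each block is disjoint from $12$ others.

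A {\em trio} consists of three pairwise disjoint blocks over $\ell_i,\ell_j,\ell_h$, where $\{i,j,h\}$ is itself a line. Such lines $\ell_i,\ell_j,\ell_h$ are not concurrent, because $\ell_0,\ell_1,\ell_3$ are not. Any two values of $\phi$ extend to exactly one block. Thus two disjoint blocks lie in exactly one trio, and each block lies in six trios.

\begin{construction}
For $n\ge1$, let $S$ be the set of pairs $(B,x)$, where $B$ is a block and $x\in\mathbb Z_n$. Join $(B,x)$ to the three points of $B$. For each trio $\{B_1,B_2,B_3\}$ and each solution of $x_1+x_2+x_3=0$ in $\mathbb Z_n$, add a vertex adjacent to $(B_1,x_1)$, $(B_2,x_2)$ and $(B_3,x_3)$. Call the resulting graph $G_n$.
\end{construction}

\begin{claim}
$G_n$ is $3$-degenerate, $\Delta(G_n)=6n+3$, and $\omega(G_n^2)\ge28n$.
\end{claim}
\begin{proof}
The degrees are $6n$ on $X$, $6n+3$ on $S$, and $3$ on the added vertices. Deleting the added vertices, then $S$, then $X$ shows $3$-degeneracy. Two vertices of $S$ have a common neighbor in $X$ if their blocks meet, and a common added neighbor otherwise.
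\end{proof}

Taking $n=\lfloor(\Delta-3)/6\rfloor$ proves the lower bound in Theorem~\ref{main} for $\Delta\ge9$. For smaller $\Delta$ that bound is trivial.

\begin{construction}
Let $k$ and $p$ be as in Theorem~\ref{other}(i). Some power of two lies in $[k-1,2k-2]$, so the affine plane $\mathbb F_p^2$ has $p+1\ge k$ directions. Let $S$ consist of $n$ copies of each point, where $n$ is large.

For each line in the first $k$ directions, add a vertex adjacent to all $pn$ copies on it. For each other line, cover the pairs of its $pn$ copies by sets of size at most $k$, so that each copy lies in at most $pn/(k-1)+k$ sets. For each set, add a vertex adjacent to its members. The cover is obtained by restricting a Steiner system $S(2,k,N)$ with $pn\le N<pn+k(k-1)$. Such a system exists for all large $N\equiv1\pmod{k(k-1)}$ by Wilson's theorem \cite{Wilson}.
\end{construction}

This graph is $k$-degenerate, and $S$ is a clique of size $p^2n$ in its square. Since $p+1-k\le k-1$, its maximum degree is at most $pn+k^2$. This proves the lower bound in Theorem~\ref{other}(i).

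\section{Proof of Theorem \ref{main}}\label{sec-main}

We first solve a coloring problem for hypergraphs, and return to squares at the end of the section.

\begin{definition}
Let $\Delta>0$ be real. A {\em $(k,\Delta)$-system} $(H,F)$ consists of a $k$-uniform hypergraph $H$ of maximum degree at most $\Delta$, with repeated edges allowed, and a graph $F$ on the vertex set $E(H)$ of maximum degree at most $(k-1)\Delta$. Its {\em conflict graph} $\Gamma$ is obtained from $F$ by joining all pairs of intersecting edges of $H$.

A set $X\subseteq V(H)$ {\em spans} the edges contained in it. For a partition of $X$ into two nonempty parts, the edges spanned by $X$ that meet both parts form a {\em cut} of $X$. We call $X$ {\em cohesive} if $|X|\le14$ and each of its cuts has at least $\Delta/4$ edges.
\end{definition}

\begin{theorem}\label{system}
There is $\epsilon>0$ such that the following holds for all large $\Delta$ and all integers $q\ge(\frac{14}{3}-\epsilon)\Delta$. If each cohesive set of a $(3,\Delta)$-system spans at most $q$ edges, then its conflict graph is $q$-colorable.
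\end{theorem}

In particular, $\lfloor 14\Delta/3\rfloor$ colors always suffice for large $\Delta$. The following lemma is proved in the Appendix.

\begin{lemma}\label{list}
Let $0<\eta<1$ and let $D$ be sufficiently large. Let $\Gamma$ be any graph of maximum degree at most $D$, with lists $L(v)$ of size at most $D$. Put $s(v)=2|L(v)|-d_\Gamma(v)$, and suppose that $s(v)\ge\eta D$ for all $v$. Suppose also that
\[\sum_{v\in Q}\frac1{s(v)}\le1-\eta\]
for every $Q\subseteq V(\Gamma)$ in which each vertex is nonadjacent to at most $\eta D$ other vertices of $Q$. Then $\Gamma$ can be colored from the lists.
\end{lemma}

\medskip\noindent{\bf Near-cliques}\medskip

Fix $k\ge2$ and $0<\epsilon<1/(2k)$. Consider a $(k,\Delta)$-system with $\Delta$ large, and put $M=(1+\epsilon)\Delta$. A set $Q\subseteq E(H)$ is a {\em near-clique} if each member is nonadjacent in $\Gamma$ to at most $\epsilon\Delta/2$ other members.

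Given $Q$, let $V(Q)$ be the union of its members and put $W=|Q|/M$. Let $d(a)$ be the number of members containing the vertex $a$, divided by $M$, and define $d(ab)$ in the same way for a pair $ab$. Thus $d(a)\le1$. With $x_+=\max\{x,0\}$, define for $e\in Q$
\[\tau(e)=\sum_{a\in e}(1-d(a)),\qquad \mu(e)=\frac1M\sum_{f\in Q}(|e\cap f|-1)_+ .\]
The last sum includes $f=e$. At most $k\Delta-M\mu(e)$ edges of $H$ meet $e$, counting $e$ itself. The number of members of $Q$ disjoint from $e$ is $M\nu(e)$, where
\[\nu(e)=W-k+\tau(e)+\mu(e).\]
All but $\epsilon\Delta/2$ of them are $F$-neighbors of $e$. Hence $\nu(e)\le k-1$, that is,
\begin{equation}\label{basic}
\tau(e)+\mu(e)\le 2k-1-W\qquad(e\in Q).
\end{equation}
For $0<\delta<\frac12$, call a near-clique {\em $\delta$-dense} if
\begin{equation}\label{dense}
\frac1M\sum_{e\in Q}\frac{1}{W-2\delta+\tau(e)+2\mu(e)}>1 .
\end{equation}
Each denominator equals $k-2\delta+\nu(e)+\mu(e)$, so a $\delta$-dense near-clique has $W>k-2\delta$.

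\begin{lemma}\label{extend}
Let $(2k-1-\delta)M\le q\le2k\Delta$. Let $E_0,E_1\subseteq E(H)$, and suppose that no edge of $E_0$ meets an edge of $E_1$. If $E_0$ contains no $\delta$-dense near-clique, then every $q$-coloring of $\Gamma[E_1]$ extends to $\Gamma[E_0\cup E_1]$.
\end{lemma}
\begin{proof}
For $e\in E_0$, let $L(e)$ be the set of colors not used on its neighbors in $E_1$, and let $y(e)$ be its number of $F$-neighbors in $E_0$. Then $|L(e)|\ge q-(k-1)\Delta+y(e)$. We apply Lemma~\ref{list} to $\Gamma[E_0]$, with $D=2k\Delta$ and $\eta=\epsilon/(4k)$. Note that $\eta D=\epsilon\Delta/2$.

Let $e$ belong to a near-clique $Q\subseteq E_0$. Its degree in $\Gamma[E_0]$ is at most $k\Delta-M\mu(e)+y(e)$, and $y(e)\ge M\nu(e)-\epsilon\Delta/2$. Therefore
\begin{align*}
s(e)&\ge 2q-(3k-2)\Delta+y(e)+M\mu(e)\\
&\ge\big(k-2\delta+\nu(e)+\mu(e)\big)M+\epsilon\Delta .
\end{align*}
Taking $Q=\{e\}$ gives $s(e)\ge\eta D$. Since $\eta s(e)\le2\eta D=\epsilon\Delta$ and \eqref{dense} fails, we also obtain $\sum_{e\in Q}1/s(e)\le1-\eta$.
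\end{proof}

Next we study the dense near-cliques.

\begin{lemma}\label{pairs}
Let $k\ge3$ and let $Q$ be $\delta$-dense. Put
\[A=W-2\delta,\qquad \lambda=\max\Big\{\frac{A}{W^2},\frac1{A+k/2}\Big\},\qquad P=\sum_{a\ne b}d(a)^2d(b)^2,\]
where the sum is over ordered pairs. Then
\begin{equation}\label{pair1}
k(k-1)^2(1-\lambda W)<2\delta^2P/W^2 .
\end{equation}
In particular, if $W^2\le A(A+k/2)$, then $P>k(k-1)^2W/\delta$.
\end{lemma}
\begin{proof}
Note that $A>k-4\delta>0$. For an unordered pair $ab$ in $V(Q)$, put
\[u_{ab}=2(k-1)d(ab),\qquad A_{ab}=A+\frac k2\big(2-d(a)-d(b)\big).\]
Since $j-1\ge\frac2k\binom j2$ for $1\le j\le k$, we have $\mu(e)\ge\frac2k\sum_{ab\subseteq e}d(ab)$. So the denominator of $e$ in \eqref{dense} is at least the average of $A_{ab}+u_{ab}$ over the pairs in $e$. Convexity of $1/x$ gives
\[k(k-1)^2<\sum_{ab}\frac{u_{ab}}{A_{ab}+u_{ab}},\qquad\text{while}\qquad \sum_{ab}u_{ab}=k(k-1)^2W.\]

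For $B>0$ and $u\ge0$ we have
\[\frac u{B+u}\le\lambda u+(1-\sqrt{\lambda B})_+^2 .\]
This is clear if $\lambda B\ge1$, and otherwise it follows from $B/(B+u)+\lambda(B+u)\ge2\sqrt{\lambda B}$.

The function $x\mapsto1-\sqrt{\lambda(A+kx/2)}$ is convex and decreasing. By the choice of $\lambda$, it is at most $2\delta/W$ at $x=0$ and at most $0$ at $x=1$. Hence
\[(1-\sqrt{\lambda A_{ab}})_+\le\frac{2\delta}{W}\big(d(a)+d(b)-1\big)_+\le\frac{2\delta}{W}d(a)d(b).\]
Summing over unordered pairs proves \eqref{pair1}. If $W^2\le A(A+k/2)$, then $1-\lambda W=2\delta/W$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{structure}
Let $k=3$ and $\delta=\frac13+\xi$, where $\xi>0$ is a sufficiently small absolute constant. Every $\delta$-dense near-clique $Q$ satisfies $W>4.33$ and $d(a)>0.667$ for all $a\in V(Q)$. Moreover, $V(Q)$ is cohesive.
\end{lemma}
\begin{proof}
Write $x\lesssim y$ for $x\le y+O(\xi)$, with an absolute implied constant. Put
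\[n=|V(Q)|,\qquad S=\sum_a d(a)=3W,\qquad T=\sum_a d(a)(1-d(a)),\qquad \theta=5-W.\]
We have $6<S\le15$ and $0\le T\le S$. Summing \eqref{basic} over $Q$ gives $T\le W\theta$.

Suppose that $W^2>A(A+3/2)$. Expanding this inequality gives $W\lesssim10/3$. On the other hand, \eqref{pair1} and $P\le9W^2$ give $10/(W+5/6)\lesssim2$, so $W\gtrsim25/6$. This is a contradiction, and hence Lemma~\ref{pairs} yields $P\gtrsim12S$.

Since $x^4\ge x-3x(1-x)$ on $[0,1]$, we have $P\le(S-T)^2-S+3T$. Therefore
\[S(S-13)\gtrsim T(2S-3-T)\ge0 .\]
It follows that $S\gtrsim13$. Thus $W>4.33$, $\theta\lesssim2/3$ and $T\le\theta(5-\theta)<3$. Dividing the last display by $S$ gives $S-13\gtrsim T(23-T)/13$, or equivalently
\begin{equation}\label{theta}
\theta\lesssim\frac23-\frac{T(23-T)}{39}.
\end{equation}

For $a\in V(Q)$, we have $\sum_{b\ne a}d(ab)=2d(a)$. By the Cauchy--Schwarz inequality,
\[\frac1M\sum_{e\ni a}\mu(e)\ge\frac1{M^2}\sum_{e,f\ni a}(|e\cap f|-1)=\sum_{b\ne a}d(ab)^2\ge\frac{4d(a)^2}{n-1},\]
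where $e$ and $f$ range over $Q$. Averaging \eqref{basic} over the members containing $a$, we obtain
\begin{equation}\label{degree}
\frac{n-5}{n-1}\,d(a)\ge1-\theta .
\end{equation}

Suppose that $n\ge15$. Then $n(n-1)/(n-5)\ge21$, so summing \eqref{degree} gives $15-3\theta=S\ge21(1-\theta)$. Thus $\theta\ge1/3$. Also
\[T\ge(1-\theta)(n-S)\ge3\theta(1-\theta)\gtrsim\frac23 .\]
Since $23-T>20$, inequality \eqref{theta} now gives $\theta\lesssim38/117$. As $38/117<1/3$, this is a contradiction. Hence $n\le14$.

Now \eqref{theta} and \eqref{degree} imply
\[27d(a)\gtrsim13+T(23-T).\]
In particular, $d(a)>0.48$. If $d(a)\le0.667$, then $T\ge d(a)(1-d(a))>0.222$. The right side is then greater than $18.05$ and the left side is less than $18.01$, a contradiction.

Finally, split $V(Q)$ into two nonempty parts. If both parts contain a member of $Q$, then each contains at most $2M$ members, because $\nu(e)\le2$. So more than $0.33M$ members cross. If one part contains no member, then all members through any of its vertices cross, and there are more than $0.667M$ of these. Thus $V(Q)$ is cohesive.
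\end{proof}

\medskip\noindent{\bf Coloring the system}\medskip

The next lemma uses the standard device of shifting colors inside a clique.

\begin{lemma}\label{late}
Let $0\le h'\le h$, and let $\Gamma$ be any graph in which $|N[v]|\le q+h$ for all $v$. Let $Q$ be a clique containing more than $h$ vertices $v$ with $|N[v]|\le q+h'$. Suppose that $f\notin Q$ has more than $2h$ neighbors and more than $h'$ nonneighbors in $Q$. If $\Gamma-f$ is $q$-colorable, then so is $\Gamma$.
\end{lemma}
\begin{proof}
Take a $q$-coloring $\sigma$ of $\Gamma-f$. For $z\in Q\cup\{f\}$, let $L(z)$ be the set of colors not used on $N(z)\setminus Q$. Then $|L(f)|>h$, and $|L(z)|\ge|Q|+q-|N[z]|$ for $z\in Q$. We may assume that every color of $L(f)$ is used on a neighbor of $f$ in $Q$, since otherwise we can color $f$. Let $U$ be the set of these neighbors, so $|U|>h$.

Define a digraph on $Q$, with loops, by putting $z\to u$ if $\sigma(u)\in L(z)$. Suppose that a directed path leads from some $u\in U$ to a vertex whose list contains a color unused on $Q$. Give that color to the last vertex, and give each other vertex of the path the color of its successor. Then $\sigma(u)$ is free for $f$.

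Otherwise, choose a strong component $R$ that is reachable from $U$ and has no outgoing arc. Each $z\in R$ has $|L(z)|\ge|Q|-h$ out-neighbors, all in $R$. So $R$ contains a vertex with $|N[z]|\le q+h'$, and consequently $|R|\ge|Q|-h'$. Hence $R$ contains a nonneighbor $z$ of $f$. Since $|U|>h$, there is an arc $z\to u$ with $u\in U\cap R$. Shift the colors around a directed cycle through this arc. Now $z$ is the only vertex of $Q$ with color $\sigma(u)$, so this color is free for $f$.
\end{proof}

We also need Haxell's bound on the strong chromatic number. The form below includes the monotonicity in $q$ observed by Fellows.

\begin{theorem}[\cite{Haxell,Fellows}]\label{haxell}
Let a graph have maximum degree at most $d\ge1$, and let $q\ge3d-1$. For every partition of its vertices into sets of size at most $q$, there is a $q$-coloring in which no color is repeated within a set.
\end{theorem}

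\begin{proof}[Proof of Theorem~\ref{system}]
Take $\xi\le10^{-4}$ as in Lemma~\ref{structure}, and put $\delta=\frac13+\xi$ and $\epsilon=\xi/6$. Then $q\ge(5-\delta)M$. We may assume that $q\le5\Delta$, since otherwise greedy coloring suffices.

Choose a maximal collection $Q_1,\ldots,Q_\ell$ of $\delta$-dense near-cliques whose vertex sets $X_i=V(Q_i)$ are pairwise disjoint. Obtain $\Gamma'$ from $\Gamma$ by completing each $Q_i$ to a clique. Closed neighborhoods in $\Gamma'$ have size at most $5M$, and that of $e\in Q_i$ has size at most $(5-\mu(e))M$. We color $\Gamma'$ in three steps.

\smallskip
(1) Let $B_i$ consist of the edges of $H$ that are equal or adjacent in $\Gamma'$ to all but at most $0.32M$ members of $Q_i$. Thus $Q_i\subseteq B_i$. An edge not contained in $X_i$ meets at most $2\Delta$ members of $Q_i$ and has at most $2\Delta$ neighbors in $F$. Since $|Q_i|>4.33M$, such an edge is not in $B_i$. Hence the sets $B_i$ are disjoint, and $|B_i|\le q$ because $X_i$ is cohesive.

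The closed neighborhood of a member of $B_i$ contains more than $4M$ members of $Q_i$. So it has fewer than $M$ neighbors outside $B_i$. Apply Theorem~\ref{haxell} to the graph formed by the edges of $\Gamma'$ between different sets $B_i$. We obtain a $q$-coloring of $\Gamma'[E_1]$, where $E_1=\bigcup_iB_i$.

\smallskip
(2) Let $E_0$ be the set of edges of $H$ that meet no $X_i$. By maximality, $E_0$ contains no $\delta$-dense near-clique. Lemma~\ref{extend} extends the coloring to $E_0$.

\smallskip
(3) Each remaining edge $f$ meets some $X_i$ and is not in $B_i$. So $f$ has more than $0.667M$ neighbors and more than $0.32M$ nonneighbors in $Q_i$. Put $h=\delta M$ and $h'=0.32M$, and note that $2h<0.667M$.

There are at most $\binom{14}3=364$ triples in $X_i$. Hence more than $(4.33-3.64)M>h$ members of $Q_i$ have multiplicity at least $0.01M$ in $Q_i$. For these members $\mu(e)\ge0.02$, so their closed neighborhoods have size at most $4.98M\le q+h'$. We can therefore insert the remaining edges one at a time, applying Lemma~\ref{late} to the subgraph of $\Gamma'$ induced by $f$ and the edges already colored.
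\end{proof}

\medskip\noindent{\bf From systems to squares}\medskip

Let $\mad(G)\le2k$ and $\Delta(G)\le\Delta$. By Hakimi's theorem \cite{Hakimi}, $G$ has an orientation with all outdegrees at most $k$. As in \cite{KYY}, we sort the edges of $G^2$ according to the orientation of a short path.

For each $v\in V(G)$, form an edge of $H$ from the out-neighbors of $v$, padded to size $k$ with new vertices used in no other edge. We identify $V(G)$ with $E(H)$. Join two vertices in $F$ if they have a common in-neighbor. Then $(H,F)$ is a $(k,\Delta)$-system and
\[G^2=\Gamma\cup J,\]
where $J$ joins the ends of the directed paths of length one or two. Every subgraph of $J$ on $n$ vertices has at most $k(k+1)n$ edges. The degrees in $J$ may still be large, so we eliminate $J$ by a random partition.

\begin{lemma}\label{partition}
For fixed $k\ge2$ and $0<\zeta<1$, there is $C$ such that the following holds for large $\Delta$. Let $r$ be an integer such that $m=\Delta/r$ lies in $[C\log\Delta,2C\log\Delta]$. Let $\mathcal S$ be a family of subsets of $V(G)$ of size at most $2k\Delta$, with each vertex in at most $\Delta^{20}$ of them. Let $\mathcal T\subseteq\mathcal S$ consist of pairwise disjoint sets of size at least $\Delta$. Then $V(G)$ has a partition $V_0,\ldots,V_r$ such that $\chi(G^2[V_0])=O(\log\Delta)$ and, for each $i\ge1$,
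\begin{itemize}
\item[(i)] the restriction of $(H,F)$ to $V_i$ is a $(k,(1+\zeta)m)$-system with conflict graph $G^2[V_i]$;
\item[(ii)] $|S\cap V_i|\le|S|/r+\zeta m$ for $S\in\mathcal S$, and $|S\cap V_i|\le\lceil|S|/r\rceil$ for $S\in\mathcal T$.
\end{itemize}
\end{lemma}
\begin{proof}
Add to $\mathcal S$ all neighborhoods in $F$ and, for each vertex of $H$, the set of edges containing it. Map each $S\in\mathcal T$ into $[r]\times[\lceil|S|/r\rceil]$ by a uniformly random injection, and use the first coordinate as a label. Give every other vertex a uniformly random label in $[r]$. All these choices are independent.

Order $V(G)$ so that each vertex has at most $c=2k(k+1)$ earlier $J$-neighbors. Put a vertex in $V_0$ if it has the same label as one of these neighbors. Otherwise put it in $V_i$, where $i$ is its label. Each $V_i$ with $i\ge1$ is independent in $J$.

Fix $S\in\mathcal S$. The number of its vertices with a given label is a sum of independent Bernoulli and hypergeometric variables, with mean $|S|/r\le2km$. Chernoff's bound holds for such sums \cite{Hoeffding}. So this number exceeds its mean by $\zeta m$ with probability at most $\exp(-\zeta^2m/(6k))$.

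Put $j=\lceil50ckm\rceil$. If $|S\cap V_0|\ge j$, choose $j$ vertices of $S\cap V_0$, and for each an earlier $J$-neighbor with the same label. The chosen pairs form a forest with $j$ edges and $n\le2j$ vertices. Prescribed labels occur on these vertices with probability at most $(2/r)^n$, since $n\le\Delta/2$. So the labels are constant on every component with probability at most $r^{n-j}(2/r)^n\le(4/r)^j$. Consequently
\[\Pr(|S\cap V_0|\ge j)\le\binom{|S|}{j}\Big(\frac{4c}{r}\Big)^j\le2^{-j}.\]

As $\Delta(J)\le\Delta^2$, each of these events shares a random choice with at most $\Delta^{40}$ others. For large $C$, the Lov\'asz local lemma avoids them all. This gives (i) and (ii). Each vertex of $V_0$ has $O(m)$ neighbors in $\Gamma[V_0]$ and at most $c$ earlier $J$-neighbors, so $G^2[V_0]$ can be colored greedily with $O(\log\Delta)$ colors.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
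We may assume that $\Delta$ is large. Call a set $X$ of $14$ vertices of $H$ {\em tight} if it spans more than $4.6\Delta$ edges and each of its cuts has more than $\Delta/5$ edges.

Distinct tight sets $X,Y$ are disjoint. Indeed, fewer than $14\Delta-3\cdot4.6\Delta=\Delta/5$ edges meet $Y$ without being contained in it. If $X$ met $Y$, these would include the whole cut of $X$ between $X\cap Y$ and $X\setminus Y$.

For each set $X$ of at most $14$ vertices whose cuts are all nonempty, put into $\mathcal S$ the set of edges spanned by $X$ and all cuts of $X$. Such sets $X$ are connected, so each edge of $H$ lies in $O(\Delta^{11})$ members of $\mathcal S$. Let $\mathcal T$ consist of the edge sets spanned by tight sets.

Take $\epsilon\le10^{-4}$ from Theorem~\ref{system}. Apply Lemma~\ref{partition} with $\zeta=\epsilon/5$ and
\[q=\lceil6C\log\Delta\rceil,\qquad r=\lceil14\Delta/(3q)\rceil .\]
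For $i\ge1$, the part $V_i$ carries a $(3,\Delta')$-system, where $\Delta'=(1+\zeta)m$. Moreover, $q\ge\frac{14}3m\ge(\frac{14}3-\epsilon)\Delta'$.

Let $X$ be cohesive in this system. Each cut of $X$ in $H$ has more than $\Delta/5$ edges, since otherwise it would have at most $(\frac15+\zeta)m<\Delta'/4$ edges in $V_i$. Thus $X$ is tight, or it spans at most $4.6\Delta$ edges of $H$. Accordingly, it spans at most $\lceil14\Delta/(3r)\rceil\le q$ or at most $(4.6+\zeta)m\le q$ edges in $V_i$.

By Theorem~\ref{system}, $\chi(G^2[V_i])\le q$. Using disjoint sets of colors on the parts gives
\[\chi(G^2)\le rq+O(\log\Delta)\le\tfrac{14}3\Delta+O(\log\Delta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $K$ be a clique of $G^2$, and assume that $\Delta=\Delta(G)$ is large. By Theorem~\ref{main}, $|K|=O(\Delta)$, so $J[K]$ has $O(\Delta)$ edges. With $\zeta$ as above, delete from $K$ the $O(1)$ vertices of degree greater than $\zeta\Delta$ in $J[K]$. On the remaining vertices, add the edges of $J$ to $F$. We obtain a $(3,(1+\zeta)\Delta)$-system whose conflict graph is complete and in which any $14$ vertices span at most $14\Delta/3$ edges. Theorem~\ref{system} applies with $q=\lceil14\Delta/3\rceil$, so $|K|\le\frac{14}3\Delta+O(1)$.
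\end{proof}

\section{Remark on the other values of $k$}\label{sec-other}

We now prove the upper bounds in Theorem~\ref{other}. By Lemma~\ref{partition} with $\mathcal S=\emptyset$ and arbitrarily small $\zeta$, it suffices to prove them for conflict graphs of $(k,\Delta)$-systems. We keep the notation for near-cliques, with $\epsilon$ arbitrarily small.

\begin{claim}
If $k\ge4$ and $\delta=\frac12-\frac3{4k}$, then no near-clique is $\delta$-dense.
\end{claim}
\begin{proof}
A $\delta$-dense near-clique has $A>k-2$. Therefore
\[4\delta+\frac{4\delta^2}{A}<2-\frac3k+\frac1{k-2}\le\frac k2,\]
which means that $W^2\le A(A+k/2)$. Lemma~\ref{pairs} and $P\le k^2W^2$ give
\[W>\frac{(k-1)^2}{k\delta}=\frac{4(k-1)^2}{2k-3}>2k-1,\]
contrary to \eqref{basic}.
\end{proof}

Lemma~\ref{extend} with $E_0=E(H)$ and $E_1=\emptyset$ now proves Theorem~\ref{other}(i).

For $k=2$ we use the following result of Cranston and Yu \cite{CY}. If a multigraph has maximum degree at most an integer $D$, and each edge is disjoint from at most $D-2$ others, then it has at most $5D/2$ edges. Taking $D=\lfloor M\rfloor$ shows that every near-clique has $W\le5/2$. Note also that $\mu(e)=d(ab)$ for $e=ab$.

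\begin{claim}\label{two}
If $k=2$, every near-clique satisfies $\sum_{ab}\dfrac{d(ab)}{7/3+d(ab)}\le1$.
\end{claim}
\begin{proof}
Suppose not, and put $n=|V(Q)|$. Concavity gives $W\big(1-1/\binom n2\big)>7/3$. Since $W\le5/2$, we have $n\ge7$.

Applying \eqref{basic} to an edge of largest multiplicity at $a$ gives $d(a)\ge\frac{n-1}{n-2}(W-2)$. Also $\sum_a(1-d(a))=n-2W\ge n-5$. Summing \eqref{basic} over $Q$, we obtain
\[\frac{n-1}{n-2}(W-2)(n-5)+\frac{W^2}{\binom n2}\le\sum_ad(a)(1-d(a))+\sum_{ab}d(ab)^2\le W(3-W).\]
This fails for every $n\ge7$.
\begin{itemize}
\item If $n=7$, then $W>2.45$. The left side exceeds $1.36$ and the right side is below $1.35$.
\item If $n=8$, then $W>2.41$. The left side exceeds $1.43$ and the right side is below $1.43$.
\item If $n=9$, then $W>2.4$, and if $n\ge10$, then $W>7/3$. In both cases the left side exceeds $1.6$ and the right side is below $14/9$.\qedhere
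\end{itemize}
\end{proof}

Give every edge of a $(2,\Delta)$-system the same list of $\lceil8M/3\rceil$ colors. A member $e$ of a near-clique has degree at most $3\Delta-M\mu(e)$ in $\Gamma$, so $s(e)\ge(\frac73+\mu(e))M+\epsilon\Delta$. As in the proof of Lemma~\ref{extend}, Claim~\ref{two} allows us to apply Lemma~\ref{list} with $D=4\Delta$ and $\eta=\epsilon/8$. This proves Theorem~\ref{other}(ii).

\section*{Appendix: Proof of Lemma \ref{list}}

The idea that a vertex either sees a color twice or competes for it within a clique comes from the proof of the fractional version of Reed's conjecture \cite[Chapter 21]{MR}; see \cite{EK} for a refinement. Resampling a partial coloring on a neighborhood, combined with the local lemma, follows Molloy \cite{Molloy} and Bernshteyn \cite{Bernshteyn}.

Put
\[\rho=\frac{\eta^3}{10},\qquad\alpha=\frac{\eta^5}{100},\qquad\gamma=\frac{\eta\alpha}4,\qquad b=\frac{\gamma^2D}4,\qquad t=\lceil\sqrt D\,\rceil .\]
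Choose a partial coloring $\sigma$ from the lists with probability proportional to $b^j$, where $j$ is the number of uncolored vertices. Let $A_u$ be the set of colors in $L(u)$ used on no neighbor of $u$, and put $a_u=|A_u|$. For each vertex $v$, define two events.
\begin{itemize}
\item[$\mathcal B_v$:] $a_v\le\alpha D$, and $\dfrac{s(u)}{a_u+b}\le\dfrac{s(v)}{a_v+b}$ for all $u\in N(v)$.
\item[$\mathcal C_v$:] At least $\gamma D$ neighbors $u$ of $v$ are uncolored and satisfy $a_u\ge\gamma D$.
\end{itemize}
We show that each has probability at most $(1-\eta/2)^t$, even conditional on any restriction of $\sigma$ to the complement of $N(v)$. Fix such a restriction in (1) and (2) below.

Call an ordered list $\mathbf u=(u_1,\ldots,u_t)$ of distinct neighbors of $v$ a {\em tuple}. Given $\sigma$, consider all ways to replace its values on $\mathbf u$, with weight $b$ for each $u_i$ left uncolored. Their total weight is at least
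\begin{equation}\label{weight}
\prod_{i=1}^t\big(a_{u_i}(\sigma)+b-t\big).
\end{equation}
Indeed, each $u_i$ in turn may stay uncolored or take a color of $A_{u_i}(\sigma)$ not chosen for an earlier $u_j$.

\medskip
(1) {\em The event $\mathcal C_v$.} By \eqref{weight}, the probability that all members of a given tuple are uncolored and satisfy $a_u\ge\gamma D$ is at most $(b/(\gamma D))^t$. There are at most $D^t$ tuples. When $\mathcal C_v$ holds, at least $(\gamma D-t)^t$ of them have this property. Thus
\[\Pr(\mathcal C_v)\le\Big(\frac{b}{\gamma(\gamma D-t)}\Big)^t\le2^{-t}.\]

\medskip
(2) {\em The event $\mathcal B_v$.} Call $u\in N(v)$ {\em single} if it has a color $c\in L(v)$ used on no other neighbor of $v$. Call it {\em good} if, in addition, at most $\eta D$ vertices $w\in N(v)\setminus N[u]$ satisfy both $c\in A_w$ and $a_w\le\rho D$.

There are at least $2(|L(v)|-a_v)-d_\Gamma(v)=s(v)-2a_v$ single neighbors. They have distinct colors, so each $w$ with $a_w\le\rho D$ is counted for at most $\rho D$ of them. Hence at most $\rho D/\eta$ single neighbors are not good. When $\mathcal B_v$ holds, there are therefore at least
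\[s(v)-2\alpha D-\rho D/\eta\ge(1-\eta/5)s(v)+t\]
good neighbors. Let $\mathcal E_{\mathbf u}$ be the event that $\mathcal B_v$ holds and all members of $\mathbf u$ are good. Then
\begin{equation}\label{moment}
\Pr(\mathcal B_v)\big((1-\eta/5)s(v)\big)^t\le\sum_{\mathbf u}\Pr(\mathcal E_{\mathbf u})
=\mathbb E_\sigma\sum_{\mathbf u}\Pr(\mathcal E_{\mathbf u}\mid\sigma\text{ outside }\mathbf u).
\end{equation}

We bound the inner sum for a fixed $\sigma$. From now on, $A_w$ and $a_w$ refer to $\sigma$. For $c\in A_v$, put
\[Y_c=\{w\in N(v):c\in A_w,\ a_w\le\rho D-t\}.\]
Let $Q_c$ consist of the vertices of $Y_c$ that are nonadjacent to at most $\eta D$ other vertices of $Y_c$. By hypothesis, $\sum_{u\in Q_c}1/s(u)\le1-\eta$.

Suppose that $\sigma'\in\mathcal E_{\mathbf u}$ agrees with $\sigma$ outside $\mathbf u$. If there is no such pair $(\mathbf u,\sigma')$, the inner sum is zero. Each $a_w$ changes by at most $t$ between $\sigma$ and $\sigma'$. Since $\sigma'\in\mathcal B_v$, we have $a_v\le\alpha D+t$ and
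\begin{equation}\label{compare}
\frac1{a_u+b-t}\le\frac{b+t}{b-t}\cdot\frac{s(v)}{s(u)(a_v+b-t)}\qquad(u\in N(v)).
\end{equation}

Let $c=\sigma'(u_i)$, and suppose that $\sigma$ does not use $c$ on $\mathbf u$. As $u_i$ is single in $\sigma'$, the class of $c$ in $\sigma'$ is its class in $\sigma$ together with $u_i$. So $c\in A_v\cap A_{u_i}$. Every vertex of $Y_c\setminus N[u_i]$ still has $c$ available in $\sigma'$, and has at most $\rho D$ available colors there. Since $u_i$ is good in $\sigma'$, either $u_i\in Q_c$ or $a_{u_i}>\rho D-t$.

Thus there are at most $n(u_i)$ possibilities for $\sigma'(u_i)$, where
\[n(u)=t+|\{c\in A_v:u\in Q_c\}|+a_v\,\mathbf 1[a_u>\rho D-t].\]
This quantity does not depend on the tuple. By \eqref{weight}, the inner sum in \eqref{moment} is at most $Z^t$, where $Z=\sum_{u\in N(v)}n(u)/(a_u+b-t)$. Using \eqref{compare} for the middle term of $n(u)$, we get
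\[Z\le\frac{tD}{b-t}+\frac{b+t}{b-t}(1-\eta)s(v)+\frac{\alpha D+t}{\rho}\le(1-4\eta/5)s(v)\]
for large $D$, because $\alpha D/\rho\le\eta s(v)/10$. Now \eqref{moment} gives $\Pr(\mathcal B_v)\le(1-\eta/2)^t$.

\medskip
(3) {\em Completing the coloring.} We use the conditional form of the local lemma \cite[Chapter 5]{AS}. Suppose that each event in a finite family has at most $d\ge1$ designated neighbors, and has probability at most $p$ conditional on the failure of any set of other, nonneighboring events. If $4pd\le1$, then with positive probability no event occurs.

The events at a vertex $w$ depend only on the colors within distance two of $w$. If $w$ has distance at least four from $v$, they are determined outside $N(v)$. We may therefore take $d=O(D^3)$ and $p=(1-\eta/2)^t$. Fix a partial coloring for which no $\mathcal B_v$ or $\mathcal C_v$ holds.

Let $v$ maximize $s(v)/(a_v+b)$ over all vertices. Since $\mathcal B_v$ fails, $a_v>\alpha D$. So every vertex $u$ satisfies
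\[a_u+b\ge\frac{s(u)}{s(v)}\,\alpha D\ge\frac{\eta\alpha D}{2}=2\gamma D,\]
and hence $a_u\ge\gamma D$. Since $\mathcal C_u$ fails, $u$ has fewer than $\gamma D$ uncolored neighbors. The coloring can now be completed greedily. \qed

\end{document}
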